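\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcounter{res}[section]
\numberwithin{res}{section}
\newtheorem{lem}[res]{Lemma}
\newtheorem{prop}[res]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[res]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tait}{\mathrm{Tait}}
\newcommand{\kup}[1]{\left\langle #1 \right\rangle}

\title{A Gram matrix for the dodecahedral web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Khovanov and Robert showed that the state spaces of the dodecahedral graph are
free of rank 60 once unoriented SL(3) foams are allowed conical singularities.
We give a short proof by linear algebra. The pairing of foams is a dot product
of vectors indexed by Tait colorings, and sixty dotted cones have a Gram matrix
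of determinant one. No neck-cutting relation, dual basis or idempotent
decomposition is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kronheimer and Mrowka~\cite{KM} conjectured that the dimension of their
instanton homology of a plane trivalent graph is the number of its Tait
colorings. Together with their nonvanishing theorem, this would prove the four
color theorem. Khovanov and Robert~\cite{KR1} built a combinatorial counterpart
of this homology from the Robert--Wagner foam evaluation~\cite{RW}. Its ground
ring is the ring $R=\kk[E_1,E_2,E_3]$ of symmetric polynomials in $X_1,X_2,X_3$
over a field $\kk$ of characteristic two, with $\deg X_i=2$.

The first difficult case is the dodecahedral graph $G_d$, which has $60$ Tait
colorings. Its combinatorial state space over $\kk$ has dimension between $58$
and $60$, and Boozer's computations~\cite{Bo} point to $58$. In~\cite{KR2},
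Khovanov and Robert pass to \emph{conical foams}, whose singularities include
cones over $G_d$, and show that the dimension then becomes $60$.

Let $R^c$ be the ring generated over $R$ by the evaluations of closed conical
foams. Each homomorphism $\phi\colon R^c\to S$ of graded commutative rings gives
state spaces $\kup{\Gamma}^c_\phi$, which are graded $S$-modules. The
construction in~\cite{KR2} has $R^c=R$ and singles out three theories:
\begin{itemize}
\item $\kup{\bullet}^c$, where $\phi$ is the identity;
\item $\kup{\bullet}^c_E$, where $S=\kk[E]$ and $\phi$ sends $E_1,E_2,E_3$ to
$0,0,E$;
\item $\kup{\bullet}^c_0$, where $S=\kk$ and $\phi$ sends $E_1,E_2,E_3$ to $0$.
\end{itemize}
We give a new proof of the main result of that paper
\cite[Proposition~1.1 and Section~3.3]{KR2}.

\begin{prop}\label{prop:main}
For every $\phi\colon R^c\to S$, the $S$-module $\kup{G_d}^c_\phi$ is free of
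graded rank
\[
10[2][3]=10(q+q^{-1})(q^2+1+q^{-2}).
\]
In particular, this is the graded rank or dimension of $\kup{G_d}^c$,
$\kup{G_d}^c_E$ and $\kup{G_d}^c_0$.
\end{prop}

The original proof writes the identity foam of $G_d$ as a sum of sixty terms,
built from two dual families of dot patterns. This relation is verified coloring
by coloring, and the terms are then shown to be orthogonal idempotents, a check
with $36$ cases. We replace these steps by a dimension count. The pairing of
foams bounding $G_d$ factors through a vector space of dimension $60$, so any
sixty foams with an invertible Gram matrix form a basis. For dotted cones the
Gram matrix is made of triangular blocks.

Several ingredients come from earlier work. The sixty cones are those
of~\cite{KR2}. The expansion of a foam over the colorings of its boundary
(Lemma~\ref{lem:dot}) follows the proof of finite generation of state spaces in
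\cite[Section~3]{KR1}. The closest precedent for our method is
\cite[Theorem~1.1]{Bo}, where the state spaces of two other webs over $\kk$ are
found by computing a Gram matrix whose rank equals the number of Tait colorings.
The facts about colorings of $G_d$ are classical, and we prove them as well.

No result of \cite{KR1} or \cite{KR2} is used in the proof. In particular we do
not use the equality $R^c=R$, whose only role is to make the three named
theories defined. Our argument says nothing about the state space of $G_d$ for
ordinary foams.

Section~\ref{sec:foams} recalls the definitions, and Section~\ref{sec:basis}
proves Proposition~\ref{prop:main}. Section~\ref{sec:additive}, which the proof
does not need, discusses the ring $R^c$.

\section{Webs and conical foams}\label{sec:foams}

\subsection{Webs and Kempe classes}
A \emph{web} $\Gamma$ is a finite trivalent graph in the plane or the sphere,
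possibly with vertexless circles. A \emph{Tait coloring} $t$ colors its edges by
$1,2,3$ so that all three colors meet at each vertex. Let $\Tait(\Gamma)$ be the
set of these colorings. The edges colored $i$ or $j$ form a union
$\Gamma_{ij}(t)$ of disjoint even cycles through all the vertices. Let
$d_{ij}(t)$ be the number of these cycles.

A \emph{Kempe move} exchanges $i$ and $j$ along one such cycle. These moves
generate an equivalence relation on $\Tait(\Gamma)$, whose classes are the
\emph{Kempe classes}. Moving along all cycles of $\Gamma_{ij}(t)$ transposes $i$
and $j$ everywhere, so Kempe classes are stable under $S_3$. A class $\kappa$ is
\emph{homogeneous} if $d_{12}+d_{13}+d_{23}$ takes a single value $d(\kappa)$ on
it.

\subsection{Foams and their colorings}
A closed \emph{foam} is a compact two-dimensional PL complex in $\RR^3$ which
near each of its points $p$ is the cone over a connected web
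$\Gamma(p)\subset\Sph^2$. The point is \emph{regular} if $\Gamma(p)$ is a
circle, a \emph{seam point} if $\Gamma(p)$ is the $\Theta$-graph, and
\emph{singular} otherwise. Each singular point is labeled by a homogeneous Kempe
class $\kappa(p)$ of $\Gamma(p)$. The components of the set of regular points
are the \emph{facets}, and each facet $f$ carries some number $n(f)\ge0$ of
dots. These are the homogeneous adorned conical foams of~\cite{KR2}. A foam
\emph{bounding} a web $\Gamma$ is defined in the same way inside
$\RR^2\times[0,1]$. It misses the bottom plane and is the product of $\Gamma$
with an interval near the top plane.

A \emph{coloring} $c$ of a foam $U$ colors its facets by $1,2,3$ so that all
three colors meet at each seam point, and the coloring induced on $\Gamma(p)$
lies in $\kappa(p)$ for each singular point $p$. It restricts to a Tait coloring
$\partial c$ of the boundary. Near a singular point, the closure of the facets
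colored $i$ or $j$ consists of $d_{ij}$ disks with a common center. Pulling
these disks apart gives an embedded compact surface $U_{ij}(c)$, with boundary
$\Gamma_{ij}(\partial c)$.

Let $s(U)$ be the graph of seam points and singular points. In the three
surfaces together, a regular point appears twice, a seam point three times, and
a singular point $d(\kappa(p))$ times. Hence
\begin{equation}\label{eq:chi}
\sum_{i<j}\chi(U_{ij}(c))=2\chi(U)+\chi(s(U))+\sum_p\big(d(\kappa(p))-3\big).
\end{equation}
The \emph{degree} $d(U)$ is twice the number of dots minus the right-hand side
of~\eqref{eq:chi}. Degrees add when foams are glued along a web $\Gamma$, since
$\Gamma$ has $-2\chi(\Gamma)$ vertices.

\subsection{Evaluation}
Let $K$ be an algebraic closure of $\kk(X_1,X_2,X_3)$. Square roots in $K$ are
unique, so for any colored foam, closed or not, we can set
\[
\kup{U,c}=\frac{\prod_f X_{c(f)}^{n(f)}}
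{\prod_{i<j}(X_i+X_j)^{\chi(U_{ij}(c))/2}}\in K.
\]
The \emph{evaluation} of a closed foam $F$ is $\kup{F}=\sum_c\kup{F,c}$. Closed
surfaces in $\RR^3$ have even Euler characteristic, so $\kup{F}$ is a rational
function. By~\eqref{eq:chi} it is homogeneous of degree $d(F)$. The $R$-algebra
$R^c\subset K$ generated by all evaluations is therefore graded.

\subsection{State spaces}
Two foams $U,V$ bounding $\Gamma$ give a closed foam $\overline{V}\circ U$,
where $\overline{V}$ is the mirror image of $V$. Put
\[
(U,V)=\kup{\overline{V}\circ U}\in R^c,
\]
an element of degree $d(U)+d(V)$. Given $\phi\colon R^c\to S$, take the free
graded $S$-module on the foams bounding $\Gamma$, with the bilinear form
$\phi((U,V))$. Its quotient by the kernel of the form is the \emph{state space}
$\kup{\Gamma}^c_\phi$. This is the universal construction of~\cite{BHMV}.

\section{A basis for the dodecahedron}\label{sec:basis}

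\subsection{Gram matrices}
To a foam $U$ bounding $\Gamma$ assign the vector $v(U)\in K^{\Tait(\Gamma)}$
with coordinates
\[
v(U)_t=\sum_{\partial c=t}\kup{U,c}.
\]

\begin{lem}\label{lem:dot}
The pairing is the dot product: $(U,V)=\sum_t v(U)_t\,v(V)_t$.
\end{lem}

\begin{proof}
A coloring of $\overline{V}\circ U$ is a pair of colorings of $U$ and $V$ that
agree on $\Gamma$. The numbers of dots of each color add. So do the Euler
characteristics of the bicolored surfaces, which are glued along circles. Thus
the pair contributes the product of its two evaluations.
\end{proof}

\begin{lem}\label{lem:gram}
Let $N=|\Tait(\Gamma)|$, and let $B_1,\dots,B_N$ be foams bounding $\Gamma$
whose Gram matrix $G=((B_i,B_j))$ has determinant $1$. Then $B_1,\dots,B_N$ form
a basis of $\kup{\Gamma}^c_\phi$ for every $\phi$.
\end{lem}

\begin{proof}
The $B_i$ are linearly independent in $\kup{\Gamma}^c_\phi$ because
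$\det\phi(G)=1$.

By Lemma~\ref{lem:dot}, $G$ is also the Gram matrix of the vectors $v(B_i)$.
These $N$ vectors are therefore a basis of $K^{\Tait(\Gamma)}$. Given a foam $U$
bounding $\Gamma$, write $v(U)=\sum_i a_iv(B_i)$ with $a_i\in K$. Then
\begin{equation}\label{eq:expand}
(U,V)=\sum_i a_i\,(B_i,V)\qquad\text{for every foam $V$ bounding $\Gamma$.}
\end{equation}
Taking $V=B_1,\dots,B_N$ gives a linear system for the $a_i$ with entries in
$R^c$ and determinant $1$. By Cramer's rule, $a_i\in R^c$. We may thus apply
$\phi$ to~\eqref{eq:expand}, which shows that $U=\sum_i\phi(a_i)B_i$ in
$\kup{\Gamma}^c_\phi$.
\end{proof}

\subsection{Colorings of the dodecahedron}
The next lemma amounts to Hamilton's count of thirty Hamiltonian cycles,
together with the fact that all Tait colorings arise from them. Its first half
is the face count familiar from Grinberg's condition.

\begin{lem}\label{lem:dodeca}
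For every Tait coloring of $G_d$, each of the three bicolored subgraphs is a
single cycle. There are $60$ Tait colorings.
\end{lem}

\begin{proof}
Suppose that a bicolored subgraph has several cycles. On the sphere, two of them
are innermost, and each of these bounds a disk with no vertex in its interior.
Such a disk is cut by $m-1$ chords into $m$ pentagons, so its boundary has
length $5m-2(m-1)=3m+2$. This length is even, hence $8$ or at least $14$. There
are only $20$ vertices, so both cycles have length $8$. The other four vertices
must also lie on cycles of the subgraph, but $G_d$ has no cycle shorter than
$5$, a contradiction.

For the count, use Tait's bijection. Label the elements of $\ZZ_2\times\ZZ_2$ by
$0,1,2,3$. Giving each edge the sum of the colors on its two sides identifies
Tait colorings with proper colorings of the faces by $0,1,2,3$ in which the top
face has color $0$. Let $u_1,\dots,u_5$ be the ring of faces around the top
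face. Let $w_1,\dots,w_5$ be the ring around the bottom face, with $w_i$
adjacent to $u_i$ and $u_{i+1}$.

The first ring has $30$ colorings, each equal to $12123$ up to rotation and
renaming of $1,2,3$. For this coloring, $w_1,w_2,w_3$ alternate between $0$ and
$3$, while $w_4\in\{0,1\}$ and $w_5\in\{0,2\}$. So the second ring reads
\[
03012,\qquad 30312,\qquad 30302\qquad\text{or}\qquad 30310.
\]
The first two words leave no color for the bottom face, and each of the last two
leaves one. The total is $30\cdot2=60$.
\end{proof}

\subsection{Dotted cones}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:dodeca}, a Kempe move on $G_d$ just transposes two colors. The
Kempe classes are thus the ten $S_3$-orbits, and each is homogeneous with
$d(\kappa)=3$. Fix two edges $e,e'$ with a common vertex. On each class,
$t\mapsto(t(e),t(e'))$ is a bijection onto the six ordered pairs of distinct
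colors.

For a class $\kappa$, $a\in\{0,1,2\}$ and $b\in\{0,1\}$, let $B_{\kappa,a,b}$ be
the cone over $G_d$ with apex labeled $\kappa$, with $a$ dots on the facet over
$e$ and $b$ dots on the facet over $e'$. Its colorings are the elements of
$\kappa$, and all its bicolored surfaces are disks. So it has degree $2a+2b-3$.
With $\Delta=\prod_{i<j}(X_i+X_j)$, we have
\[
v(B_{\kappa,a,b})_t=
\begin{cases}
\Delta^{-1/2}X_{t(e)}^aX_{t(e')}^b&\text{if }t\in\kappa,\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:dot}, cones with different labels are orthogonal, and
\[
(B_{\kappa,a,b},B_{\kappa,a',b'})=\theta(a+a',b+b'),
\qquad\text{where}\quad
\theta(m,n)=\frac1\Delta\sum_{i\ne j}X_i^mX_j^n .
\]
If $m=0$, $n=0$ or $m=n$, the terms of this sum cancel in pairs. For
$(m,n)=(2,1)$ the sum is $\Delta$. Ordering the pairs $(a,b)$ as
$00,10,20,01,11,21$, we find that the Gram matrix of the sixty cones consists of
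ten diagonal blocks
\[
\begin{pmatrix}
0&0&0&0&0&1\\
0&0&0&0&1&*\\
0&0&0&1&*&*\\
0&0&1&*&*&*\\
0&1&*&*&*&*\\
1&*&*&*&*&*
\end{pmatrix}.
\]
Its determinant is $1$. By Lemma~\ref{lem:gram} the cones form a basis of
$\kup{G_d}^c_\phi$, whose graded rank is therefore
\[
10\,q^{-3}(1+q^2+q^4)(1+q^2)=10[2][3].\qedhere
\]
\end{proof}

\begin{rmk}
The same proof applies to every web with a vertex that is Kempe-small in the
sense of~\cite{KR2}, that is, colorable with all bicolored subgraphs connected.
Its state spaces are free of graded rank $\frac16|\Tait(\Gamma)|\,[2][3]$.
\end{rmk}

\section{Additive Kempe classes}\label{sec:additive}

The equality $R^c=R$ is stated in \cite[Section~2.4]{KR2} as an extension of
\cite[Theorem~2.17]{KR1}. For completeness we carry out that extension under a
condition on the labels. The argument is the one of \cite{RW,KR1}.

Call a homogeneous Kempe class \emph{additive} if, starting from any of its
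colorings $t$, Kempe moves along several cycles of $\Gamma_{12}(t)$ change
$d_{13}$ by the sum of the changes that they cause separately. This is automatic
when $\Gamma_{12}(t)$ is always connected, as it is for the tetrahedron and the
dodecahedron.

\begin{prop}\label{prop:poly}
If all singular points of a closed foam $F$ have additive labels, then
$\kup{F}\in R$.
\end{prop}

\begin{proof}
Permuting colors shows that $\kup{F}$ is symmetric, so it suffices to exclude a
pole along $X_1=X_2$. Fix a coloring $c$, and let $\Sigma_1,\dots,\Sigma_r$ be
the components of $F_{12}(c)$. The colorings with the same facets of color $3$
as $c$ are the $c_J$, for $J\subset\{1,\dots,r\}$, obtained by exchanging $1$
and $2$ on each $\Sigma_k$ with $k\in J$. We have
\[
\chi(F_{13}(c_J))=\chi(s(F))+\sum_{c_J(f)\ne2}\chi(f)
+\sum_p\big(d_{13}(c_J|_{\Gamma(p)})-1\big).
\]
By additivity this equals $\chi(F_{13}(c))+2\sum_{k\in J}\ell_k$ for some
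integers $\ell_k$. The surface $F_{12}$ does not change, so by~\eqref{eq:chi}
$\chi(F_{23})$ changes by the opposite amount. Hence, for some integers $m_k$
recording the dots,
\[
\sum_J\kup{F,c_J}=\kup{F,c}\prod_{k=1}^r
\left(1+\Big(\frac{X_2}{X_1}\Big)^{m_k}
\Big(\frac{X_2+X_3}{X_1+X_3}\Big)^{\ell_k}\right).
\]
Each of the $r$ factors vanishes along $X_1=X_2$, where $\kup{F,c}$ has a pole
of order at most $\chi(F_{12}(c))/2\le r$. So the sum has no pole there, and
$\kup{F}$ is a sum of such sums.
\end{proof}

Thus $R^c=R$ if only additive labels are allowed, and Section~\ref{sec:basis}
applies to that theory without change. We do not know whether every homogeneous
class is additive, and we do not reprove $R^c=R$ for other labels. This point
concerns the construction of the three named theories. The proof of
Proposition~\ref{prop:main} allows all homogeneous labels and covers every
$\phi$ for which the state space is defined.

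\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology \textbf{34} (1995), 883--927.

\bibitem[Bo]{Bo}
D.~Boozer,
\emph{Computer bounds for Kronheimer--Mrowka foam evaluation},
arXiv:1908.07133.

\bibitem[KR1]{KR1}
M.~Khovanov and L.-H.~Robert,
\emph{Foam evaluation and Kronheimer--Mrowka theories},
Adv. Math. \textbf{376} (2021), 107433; arXiv:1808.09662.

\bibitem[KR2]{KR2}
M.~Khovanov and L.-H.~Robert,
\emph{Conical $SL(3)$ foams},
J. Comb. Algebra \textbf{6} (2022), 79--108.
Numbering refers to arXiv:2011.11077.

\bibitem[KM]{KM}
P.~B.~Kronheimer and T.~S.~Mrowka,
\emph{Tait colorings, and an instanton homology for webs and foams},
J. Eur. Math. Soc. \textbf{21} (2019), 55--119; arXiv:1508.07205.

\bibitem[RW]{RW}
L.-H.~Robert and E.~Wagner,
\emph{A closed formula for the evaluation of foams},
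Quantum Topol. \textbf{11} (2020), 411--487; arXiv:1702.04140.

\end{thebibliography}
\end{document}
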